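\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\makeatletter\let\NAT@parse\undefined\makeatother
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Short proofs of the redundancy bounds for envelope classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boucheron, Garivier and Gassiat bounded the minimax regret of envelope
classes on a countably infinite alphabet from above, and their minimax
redundancy from below. This paper gives short, self-contained proofs of both
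theorems. The lower bound was originally deduced from a sharp estimate of Xie
and Barron for Krichevsky-Trofimov mixtures, followed by two truncations. We
obtain it from a variance inequality for Beta distributions, whose proof takes
one application of Cauchy-Schwarz and one integration by parts. The resulting
bound is stronger than the original: it holds for every message length and has
no error term. The upper bound, with its original constants, is read off a
generating function. Power-law and exponential envelopes serve as
illustrations.
\end{abstract}

\noindent{\bf keywords}: countable alphabets; envelope classes; redundancy;
regret; minimax; Jeffreys prior.

\section{Introduction}
\label{sec:intro}

We consider lossless coding of messages $X_{1:n}=X_1,\dots,X_n$ over the
alphabet $\Np=\{1,2,\dots\}$. All sources are stationary and memoryless. A
source is identified with its marginal $P$, and $P^n$ is the law of $X_{1:n}$.
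We write $\log$ for the binary logarithm, $\ln$ for the natural one, and
$\log^+=\max(\log,0)$. Relative entropy, mutual information and differential
entropy are denoted by $D$, $I$ and $h$, and are measured in bits.

The \emph{minimax redundancy} and the \emph{minimax regret} of a class
$\Lambda$ of sources are
\[
R^+(\Lambda^n)=\inf_{Q}\sup_{P\in\Lambda}D(P^n,Q),
\qquad
R^*(\Lambda^n)=\inf_{Q}\sup_{P\in\Lambda}\sup_{\mathbf x\in\Np^n}
\log\frac{P^n(\mathbf x)}{Q(\mathbf x)},
\]
where $Q$ ranges over the probability distributions on $\Np^n$. Clearly
$R^+\le R^*$. For the class of all sources on two symbols, it is known
\citep{CB94,XB97} that
\begin{equation}\label{eq:binary}
R^+(\Lambda^n)=\frac12\log\frac{\pi n}{2e}+o(1).
\end{equation}
For the class of all sources on $\Np$ the redundancy is infinite. This led
\citet{BGG09} to study the following classes.

\begin{dfn}
For $f:\Np\to[0,1]$, the \emph{envelope class} $\Lambda_f$ consists of the
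sources $P$ such that $P(k)\le f(k)$ for all $k$.
\end{dfn}

The two main results of that paper are a general upper bound on regret (its
Theorem~4) and a general non-asymptotic lower bound on redundancy (its
Theorem~5). The lower bound is the harder one. Its proof groups the symbols in
pairs, puts a Jeffreys prior on each pair, and writes the Bayes redundancy as a
binomial average of Krichevsky-Trofimov redundancies. These are estimated by
Lemma~1 of \citet{XB97}, which applies only to long strings and to parameters
away from $0$ and $1$. Both the parameters and the counts must therefore be
truncated, and the cost of doing so appears in the statement.

Later work sharpened the asymptotics by other means. \citet{Bon11} treated
exponential envelopes with the metric entropy bounds of \citet{HO97}.
\citet{AJOS14} characterized the regret by Poisson sampling, and \citet{BBG16}
used that technique to bound the redundancy from below for large $n$, with a
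loss of a constant per frequent symbol. For two symbols, \citet{BFBD26} proved
a non-asymptotic lower bound matching \eqref{eq:binary} up to a negative
remainder of order $n^{-1/2}$. They use a bound on the binomial entropy,
Kershaw's inequality for the Gamma function, and digamma identities.

The present paper does three things.
\begin{enumerate}
\item It proves the general lower bound in a stronger form, without truncation
and without any estimate of a mixture probability.
\item It proves the general upper bound directly, without using a regret bound
for finite alphabets.
\item It applies the same method to power-law and exponential envelopes.
\end{enumerate}

The first item is the main simplification. We keep the prior of \citet{BGG09},
but describe each pair by the angle $\arcsin\sqrt\theta$, where $\theta$ is the
conditional probability of its first symbol. This angle is uniform under the
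prior. After the pair has been seen $N$ times, its posterior variance is at
most $1/(4(N+1))$, \emph{whatever the observations}. Since the Gaussian law
maximizes entropy for a given variance, the theorem follows. Both ingredients
are classical, and they are credited and proved below. We have not found them
combined in this way in the literature.

Section~\ref{sec:props} relates redundancy to estimation error.
Section~\ref{sec:envelope} proves the two general bounds, and
Section~\ref{sec:ex} treats the examples. The Appendix checks two numerical
inequalities needed for the upper bound. The coding algorithms of \citet{BGG09}
are not revisited. The proofs take for granted only Stirling's formula and the
basic properties of entropy and mutual information \citep{CT06}.

\section{Minimax redundancy and estimation error}
\label{sec:props}

A class is costly to encode if its parameters can be estimated accurately from
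the message. The next lemma is a standard form of this principle; see for
instance \citet{CS04} or \citet{WHS18}.

\begin{lem}\label{lem:mse}
Let $\Phi=(\Phi_1,\dots,\Phi_p)$ be uniformly distributed on $[0,L]^p$. Given
$\Phi$, let $X_{1:n}$ have law $P_\Phi^n$, where the sources
$P_\Phi\in\Lambda$ are supported by a common finite set. If $T_1,\dots,T_p$ are
functions of $X_{1:n}$ with $\E(\Phi_i-T_i)^2\le\sigma_i^2$, then
\[
R^+(\Lambda^n)\ge\frac12\sum_{i=1}^p\log^+\frac{L^2}{2\pi e\,\sigma_i^2}.
\]
\end{lem}

\begin{proof}
Let $M$ be the unconditional law of $X_{1:n}$. For every $Q$,
\[
\sup_{P\in\Lambda}D(P^n,Q)\ge\E\,D(P_\Phi^n,Q)
=I(\Phi;X_{1:n})+D(M,Q)\ge\sum_{i=1}^p I(\Phi_i;X_{1:n}),
\]
where the last step uses the chain rule and the independence of the $\Phi_i$.
Each term is non-negative. Moreover, conditioning reduces entropy and the
Gaussian law maximizes it for a given second moment, so
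\[
I(\Phi_i;X_{1:n})=\log L-h(\Phi_i-T_i\mid X_{1:n})
\ge\log L-\tfrac12\log(2\pi e\,\sigma_i^2).\qedhere
\]
\end{proof}

\section{Envelope classes}
\label{sec:envelope}

We begin with the upper bound, which is Theorem~4 of \citet{BGG09}. It does not
require $\Lambda$ to be an envelope class.

\begin{thm}\label{thm:upper}
Let $\Lambda$ be a class of sources, let $\hat p(k)=\sup_{P\in\Lambda}P(k)$,
and let $\bar F(u)=\sum_{k>u}\hat p(k)$. For all integers $1\le u\le n$,
\[
R^*(\Lambda^n)\le n\bar F(u)\log e+\frac{u-1}{2}\log n+2 .
\]
\end{thm}

\begin{rem}
Cutting the alphabet at $u$ is the idea of the original proof. Factoring a
multinomial probability into Poisson probabilities is in the spirit of
\citet{AJOS14}, and generating functions for sums of maximum likelihoods go
back to \citet{Szp98}. The proof below merely arranges these ideas so that
small and large symbols are handled together.
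\end{rem}

\begin{proof}
Assume $\bar F(u)<\infty$, and let
$S=\sum_{\mathbf x\in\Np^n}\sup_{P\in\Lambda}P^n(\mathbf x)$. Coding with the
normalized maximum likelihood \citep{Sht87} gives $R^*(\Lambda^n)\le\log S$.
If $u=1$, then $S\le(1+\bar F(1))^n\le e^{n\bar F(1)}$, which suffices. Let
$u\ge2$, and put
\[
w_j=\max_{t\ge0}\frac{e^{-t}t^j}{j!}=\frac{e^{-j}j^j}{j!},
\qquad
c_v(j)=[z^j]\,(1-z)^{-v/2}=\prod_{i=1}^j\Bigl(1+\frac{v-2}{2i}\Bigr),
\]
where $[z^j]$ extracts the coefficient of $z^j$ and $w_0=1$. The Appendix
shows that
\begin{equation}\label{eq:numerical}
w_j\le c_1(j)\quad(j\ge0),
\qquad
c_u(n)\le 4n^{(u-1)/2}\,w_n\quad(2\le u\le n).
\end{equation}
The strings in which each symbol $k$ occurs $n_k$ times are equiprobable under
$P\in\Lambda$, and their total probability is
\[
n!\prod_k\frac{P(k)^{n_k}}{n_k!}
=\frac1{w_n}\prod_k\frac{e^{-nP(k)}(nP(k))^{n_k}}{n_k!}
\le\frac1{w_n}\prod_{k\le u}c_1(n_k)\prod_{k>u}\frac{(n\hat p(k))^{n_k}}{n_k!}.
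\]
Summing over all $(n_k)$ with $\sum_kn_k=n$, we get
\[
S\le\frac1{w_n}\,[z^n]\Bigl\{(1-z)^{-u/2}\,e^{n\bar F(u)z}\Bigr\}
\le\frac{c_u(n)}{w_n}\,e^{n\bar F(u)}
\le4n^{(u-1)/2}\,e^{n\bar F(u)} .
\]
The middle inequality holds because $c_u(j)$ is non-decreasing in $j$ when
$u\ge2$.
\end{proof}

We now turn to the lower bound.

\begin{thm}\label{thm:lower}
Let $f:\Np\to[0,1]$, and let $\mu_1,\dots,\mu_p$ be positive numbers with sum
$1$ such that $\mu_i\le\min\{f(2i-1),f(2i)\}$. For every $n\ge1$,
\[
R^+(\Lambda_f^n)\ge\frac12\sum_{i=1}^p\log^+\frac{\pi(n+1)\mu_i}{2e}.
\]
\end{thm}

\begin{rem}
The constant $\pi/(2e)$ cannot be increased: take $p=1$, let $f$ be the
indicator of $\{1,2\}$, and compare with \eqref{eq:binary}.
\end{rem}

The proof uses one fact about Beta distributions. It is a special case of the
variance inequalities of \citet{Che81} and \citet{Cac82}; the Beta version is
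recorded in \citet[Example~4.3]{ERS19}. We give the usual argument in full.

\begin{lem}\label{lem:beta}
If $\theta$ has the $\mathrm{Beta}(a,b)$ distribution with $a,b>0$, then
\[
\Var\bigl(\arcsin\sqrt\theta\,\bigr)\le\frac1{4(a+b)}.
\]
\end{lem}

\begin{proof}
Let $g(t)=\arcsin\sqrt t$ and $G(t)=\ln\frac t{1-t}$, so that
$4g'(t)^2=G'(t)=\frac1{t(1-t)}$. By the Cauchy-Schwarz inequality,
\[
4\bigl(g(s)-g(t)\bigr)^2\le(s-t)\bigl(G(s)-G(t)\bigr).
\]
Taking for $s$ and $t$ two independent copies of $\theta$ gives
$4\Var g(\theta)\le\Cov(\theta,G(\theta))$. The density
$\rho(t)\propto t^{a-1}(1-t)^{b-1}$ satisfies
$\bigl(t(1-t)\rho(t)\bigr)'=-(a+b)(t-\E\theta)\rho(t)$, and
$t(1-t)\rho(t)G(t)$ vanishes at $0$ and $1$. Integration by parts yields
\[
(a+b)\Cov(\theta,G(\theta))=\int_0^1t(1-t)\rho(t)\,G'(t)\dd t=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Phi$ be uniform on $[0,\pi/2]^p$. The variables $\theta_i=\sin^2\Phi_i$
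are then independent and $\mathrm{Beta}(\frac12,\frac12)$. Define
$P_\Phi\in\Lambda_f$ by
\[
P_\Phi(2i-1)=\mu_i\theta_i,\qquad P_\Phi(2i)=\mu_i(1-\theta_i),
\qquad 1\le i\le p.
\]
Let $A_i$ and $B_i$ count the occurrences of $2i-1$ and $2i$ in $X_{1:n}$. The
likelihood is proportional to $\prod_i\theta_i^{A_i}(1-\theta_i)^{B_i}$, so the
posterior law of $\theta_i$ is $\mathrm{Beta}(A_i+\frac12,B_i+\frac12)$. The
sum $N_i=A_i+B_i$ is binomial with parameters $n$ and $\mu_i$, whatever $\Phi$.
With $T_i=\E[\Phi_i\mid X_{1:n}]$, Lemma~\ref{lem:beta} gives
\[
\E(\Phi_i-T_i)^2=\E\Var(\Phi_i\mid X_{1:n})
\le\E\frac1{4(N_i+1)}
=\frac14\int_0^1(1-\mu_i+\mu_it)^n\dd t
\le\frac1{4(n+1)\mu_i}.
\]
Apply Lemma~\ref{lem:mse} with $L=\pi/2$ and $\sigma_i^2=1/(4(n+1)\mu_i)$.
\end{proof}

Theorem~5 of \citet{BGG09} follows at once.

\begin{cor}\label{cor:original}
Let $f$ be a non-increasing summable envelope, and let $p$ satisfy
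$c(p)=\sum_{k=1}^pf(2k)>1$. Let $\epsilon>0$, $\lambda\in(0,1)$ and
$n>\frac{c(p)}{f(2p)}\frac{10}{\epsilon(1-\lambda)}$. Then
\[
R^+(\Lambda_f^n)\ge C(p,n,\lambda,\epsilon)\sum_{i=1}^p
\Bigl(\frac12\log\frac{n(1-\lambda)\pi f(2i)}{2c(p)e}-\epsilon\Bigr),
\]
where
\[
C(p,n,\lambda,\epsilon)=\frac1{1+\frac{c(p)}{\lambda^2nf(2p)}}
\Biggl(1-\frac4\pi\sqrt{\frac{5c(p)}{(1-\lambda)\epsilon nf(2p)}}\Biggr).
\]
\end{cor}

\begin{proof}
The numbers $\mu_i=f(2i)/c(p)$ satisfy the hypothesis of
Theorem~\ref{thm:lower}. The bound given by that theorem is non-negative and is
at least the sum displayed here. By the condition on $n$, the square root is
less than $1/\sqrt2<\pi/4$, so $0<C(p,n,\lambda,\epsilon)<1$.
\end{proof}

\section{Examples of envelope classes}
\label{sec:ex}

Pairing spends two symbols on each parameter. For asymptotic purposes it is
better to give each symbol its own parameter and let the first few symbols
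absorb the remaining mass, as in \citet{Bon11} and \citet{AJOS14}.
Lemma~\ref{lem:mse} handles this prior as well. The result is a non-asymptotic
counterpart of the first lower bound in \citet[Theorem~4]{BBG16}. It plays no
part in Section~\ref{sec:envelope}.

\begin{prop}\label{prop:single}
If $\sum_{k\le\ell}f(k)\ge1\ge\sum_{k>\ell}f(k)$, then for every $n\ge1$,
\[
R^+(\Lambda_f^n)\ge\frac12\sum_{k>\ell}\log^+\frac{nf(k)}{\pi e}.
\]
\end{prop}

\begin{proof}
For each of the finitely many $k>\ell$ with $nf(k)>\pi e$, let
$P_\Phi(k)=f(k)\Phi_k$, where the $\Phi_k$ are independent and uniform on
$[0,1]$. Spread the remaining mass over $\{1,\dots,\ell\}$ in proportion to
$f$. Then $P_\Phi\in\Lambda_f$. Let $T_k$ be the number of occurrences of $k$
divided by $nf(k)$. Given $\Phi$, it has mean $\Phi_k$ and variance at most
$\Phi_k/(nf(k))$. Hence $\E(\Phi_k-T_k)^2\le1/(2nf(k))$, and
Lemma~\ref{lem:mse} applies with $L=1$.
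\end{proof}

In both examples below $f(1)=1$, so any large enough $\ell$ is admissible.
Implied constants depend on $C$ and $\alpha$.

\subsection{Power-law envelope classes}

\begin{cor}\label{cor:power}
Let $f(k)=\min(1,Ck^{-\alpha})$ with $C>1$ and $\alpha>1$. Then
\[
\frac{\alpha\log e}2\Bigl(\frac{Cn}{\pi e}\Bigr)^{1/\alpha}-O(\log n)
\le R^+(\Lambda_f^n)\le R^*(\Lambda_f^n)
=O\bigl(n^{1/\alpha}(\log n)^{1-1/\alpha}\bigr).
\]
\end{cor}

\begin{proof}
With $y=(Cn/(\pi e))^{1/\alpha}$, the bound of Proposition~\ref{prop:single} is
$\frac\alpha2\sum_{\ell<k\le y}\log(y/k)=\frac{\alpha\log e}2\,y-O(\log y)$.
For the upper bound, use $\bar F(u)\le Cu^{1-\alpha}/(\alpha-1)$ and take
$u=\lceil(n/\log n)^{1/\alpha}\rceil$ in Theorem~\ref{thm:upper}.
\end{proof}

\begin{rem}
These are the rates of Theorem~6 in \citet{BGG09}. We do not reproduce the
particular constants of that example, whose lower bound has a separate
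elementary proof there. \citet{AJOS14} showed that the true order is
$n^{1/\alpha}$.
\end{rem}

\subsection{Exponential envelope classes}

\begin{cor}\label{cor:expo}
Let $f(k)=\min(1,Ce^{-\alpha k})$ with $\alpha>0$ and $C>e^{2\alpha}$. Then
\[
\frac{\log^2n}{4\alpha\log e}-O(\log n)
\le R^+(\Lambda_f^n)\le R^*(\Lambda_f^n)
\le\frac{\log^2n}{2\alpha\log e}+O(1).
\]
\end{cor}

\begin{proof}
With $y=\alpha^{-1}\ln(Cn/(\pi e))$, the bound of Proposition~\ref{prop:single}
is $\frac{\alpha\log e}2\sum_{\ell<k\le y}(y-k)=\frac{\alpha\log e}4\,y^2-O(y)$.
For the upper bound, take $u=\lceil\alpha^{-1}\ln n\rceil$ in
Theorem~\ref{thm:upper}, so that $n\bar F(u)\le C/(e^\alpha-1)$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:expo} contains Theorem~7 of \citet{BGG09}. The leading term
of its lower bound is the exact one, first found by \citet{Bon11}.
\end{rem}

\appendices
\section{Two inequalities for the upper bound on regret}

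We prove \eqref{eq:numerical}. Stirling's formula \citep{Rob55} states that
$e^{-1/(12j)}\le w_j\sqrt{2\pi j}\le1$ for $j\ge1$.

The first inequality is an equality for $j=0$. For $j\ge1$,
\[
c_1(j)^2=\frac14\prod_{i=2}^j\Bigl(1-\frac1{2i}\Bigr)^2
\ge\frac14\prod_{i=2}^j\frac{i-1}i=\frac1{4j}\ge w_j^2 .
\]

For the second, $n\ge2$ gives $1/w_n\le e^{1/24}\sqrt{2\pi n}<\frac83\sqrt n$.
It is therefore enough to show that $c_u(n)\le\frac32n^{u/2-1}$ for
$2\le u\le n$. The cases $u=2,3,4$ are
\[
c_2(n)=1,\qquad
c_3(n)^2=\frac94\prod_{i=2}^n\Bigl(1+\frac1{2i}\Bigr)^2
\le\frac94\prod_{i=2}^n\frac i{i-1}=\frac{9n}4,\qquad
c_4(n)=n+1\le\frac{3n}2 .
\]
The remaining cases follow by induction, since
$c_{v+2}(n)/c_v(n)=1+2n/v\le n$ whenever $v\ge3$ and $n\ge3$.

\end{document}
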